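\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{KK}{Theorem K}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On the Specht problem for binary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is binary Lie if any two of its elements generate a Lie algebra. We solve the finite basis (Specht) problem for these algebras in the negative, over every field.
First, we exhibit a binary Lie algebra of dimension $7$ (of dimension $8$ in characteristic $2$) whose identities have no finite basis. Thus neither Iltyakov's theorem on finite-dimensional Lie algebras of characteristic zero, nor the Bahturin--Ol'shanskii theorem on finite Lie rings, extends to binary Lie algebras.
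Second, we give an infinite independent system of identities in three variables, and obtain continuum many varieties of binary Lie algebras.
All the examples are center-by-metabelian, one step beyond the metabelian case settled affirmatively by Umirbaev.
\end{abstract}

\maketitle

\section*{Introduction}

An algebra is called \textit{binary Lie} if each of its $2$-generated subalgebras is a Lie algebra. Malcev \cite{malcev} introduced these algebras as the tangent algebras of analytic loops in which any two elements generate a group. They are related to Lie algebras as alternative algebras are to associative ones, and they include all Malcev algebras. In characteristic $\ne 2$ they are defined by anticommutativity and the single identity
$$
((xy)x)y = ((xy)y)x
$$
(Gainov \cite{gainov-id}). Their structure theory is close to that of Lie algebras. For example, a finite-dimensional semisimple binary Lie algebra of characteristic zero is a Malcev algebra (Grishkov \cite{grishkov}).

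The \textit{Specht problem} for a class of algebras asks whether the identities of each algebra in the class follow from finitely many of them; see \cite{survey} for a recent survey. For Lie algebras over infinite fields of positive characteristic the answer is negative, even in finite dimension (Vaughan-Lee \cite{vl-lie}, Drensky \cite{drensky}). In the two remaining classical settings there are strong positive results. In characteristic zero, every nilpotent-by-abelian Lie algebra (Krasilnikov \cite{kras}) and every finite-dimensional Lie algebra (Iltyakov \cite{iltyakov}) has a finite basis of identities. So does every finite Lie ring (Bahturin and Ol'shanskii \cite{bo}).

Counterexamples in these two settings are known for general nonassociative algebras (Polin \cite{polin}, L'vov \cite{lvov}) and for right alternative algebras (Isaev \cite{isaev}). For binary Lie algebras, Umirbaev \cite{umirbaev} proved in 1984, with a restriction on small characteristics, that the metabelian ones are finitely based. To our knowledge, the problem for binary Lie algebras has since remained open in characteristic zero, even in finite dimension, as well as for finite rings. We show that in all these cases the answer is negative.

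In \S \ref{constr} we describe a family of binary Lie algebras given by two linear and two bilinear maps. It exploits a phenomenon visible already in Gainov's $4$-dimensional algebras \cite{gainov-low}: the eigenvalues of a multiplication operator need not add when eigenvectors are multiplied.

In \S \ref{fd} we prove the main result. Over any field of characteristic $\ne 2$, the anticommutative algebra with basis $\{h,u,v,z,\bar z,s,w\}$ and nonzero products
\begin{equation}\label{seven}
uv = z, \qquad zh = \bar z, \qquad \bar z h = z, \qquad sh = s, \qquad zs = w
\end{equation}
is binary Lie and has no finite basis of identities. In characteristic $2$ one more dimension is used. The method of proof is to build a central extension in which only sufficiently long products can violate an identity. This method is standard in the subject; compare the examples of Vaughan-Lee for Lie algebras \cite{vl-lie} and for loops \cite{vl-loops}.

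In \S \ref{three} we construct an infinite independent system of identities in three variables. In particular, the free binary Lie algebra of rank $3$ does not satisfy the ascending chain condition on T-ideals.

Our examples are not Malcev algebras, and we do not settle the Specht problem for Lie or Malcev algebras in characteristic zero. This and other remaining questions are discussed in the last section.

\section*{Notation and conventions}

The ground field $K$ is arbitrary, unless stated otherwise. Apart from rings of coefficients, all algebras are anticommutative, i.e., satisfy $xx=0$. In multiplication tables, the products which are not listed, and do not follow from the listed ones by anticommutativity, are zero. Angle brackets denote the linear span.

Products are left-normed: $xy_1y_2 \cdots y_n$ means $(\dots((xy_1)y_2)\dots)y_n$, and $xy^n$ is the same product with all $y_i$ equal to $y$. The \textit{Jacobian}
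$$
J(x,y,z) = (xy)z + (yz)x + (zx)y
$$
is an alternating trilinear function. An ideal is \textit{abelian} if its square is zero. An algebra is \textit{center-by-metabelian} if it satisfies the identity $((x_1x_2)(x_3x_4))x_5 = 0$.

Identities are elements of the free nonassociative algebra without unit. They are not assumed to be homogeneous, which matters when $K$ is finite. A \textit{basis of identities} of an algebra, or of a variety, is a set of its identities from which all the others follow. Binary Lie algebras form a variety.

The proofs below are self-contained. The following result is used only to show that the number of variables in \S \ref{three} cannot be lowered.

\begin{KK}[\cite{kras}]
Every nilpotent-by-abelian Lie algebra over a field of characteristic zero has a finite basis of identities.
\end{KK}

\section{A family of binary Lie algebras}\label{constr}

Let $U$, $Z$, $W$ be vector spaces, $D: U \to U$ and $T: Z \to Z$ linear maps, and
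$$
\beta: U \times U \to Z, \qquad \kappa: Z \times Z \to W
$$
alternating bilinear maps. Define multiplication on $L = Kh \oplus U \oplus Z \oplus W$ by
\begin{equation}\label{table}
uh = Du, \qquad zh = Tz, \qquad uu' = \beta(u,u'), \qquad zz' = \kappa(z,z')
\end{equation}
for $u,u'\in U$ and $z,z'\in Z$. In particular, $UZ = 0$ and $WL = 0$. By the \textit{radical} of $\kappa$ we mean the space of all $z\in Z$ such that $\kappa(z,Z) = 0$.

\begin{proposition}\label{bl}
Suppose that for any $u,u'\in U$ and $z\in Z$:
\begin{enumerate}
\item[(i)] $\beta(u,Du) = 0$;
\item[(ii)] $\kappa(z,T^2z) = 0$;
\item[(iii)] $T\beta(u,u') + \beta(Du,u')$ lies in the radical of $\kappa$.
\end{enumerate}
Then $L$ is a binary Lie algebra. If, in addition, $D^2=0$, then $L$ is center-by-metabelian.
\end{proposition}

\begin{proof}
Linearization of (i) and (ii) gives
\begin{equation}\label{selfadj}
\beta(Du,u') = \beta(u,Du'), \qquad \kappa(T^2z,z') = \kappa(z,T^2z') .
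\end{equation}
The ideal $I = U \oplus Z \oplus W$ has codimension $1$. Hence any $2$-generated subalgebra of $L$ is generated by elements $x$ and $m$, where $m\in I$, and either $x\in I$ or $x \in h + I$.

Let $x\in I$. Then $xm \in Z + W$, and $(Z+W)I \subseteq W$. So the subalgebra is contained in $\langle x, m, xm \rangle + W$. The Jacobian vanishes when one of its arguments lies in $W$, and
$$
J(x,m,xm) = (xm)(xm) + (m(xm))x + ((xm)x)m = 0 .
$$
Thus the subalgebra is Lie.

Now let $x \in h + I$, and let $a$ be the component of $x$ in $U$. Put $m_i = mx^i$ for $i \ge 0$, and denote by $b_i$ and $q_i$ the components of $m_i$ in $U$ and $Z$. By (\ref{table}),
$$
b_{i+1} = Db_i, \qquad q_{i+1} = Tq_i + \beta(b_i,a) ,
$$
and therefore
$$
q_{i+2} = T^2q_i + T\beta(b_i,a) + \beta(Db_i,a) .
$$
By (iii), $q_{i+2}$ and $T^2q_i$ are congruent modulo the radical of $\kappa$.

By (\ref{selfadj}), $\beta(b_i,b_j)$ depends only on $i+j$. It is thus equal to $\beta(b_k,b_k)$ or to $\beta(b_k,Db_k)$ for some $k$, and vanishes. Consequently, $m_im_j = \kappa(q_i,q_j) \in W$, and from (ii) and (\ref{selfadj}) we get
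$$
m_im_{i+2} = 0, \qquad m_{i+2}m_j = m_im_{j+2} .
$$
The second equality means that $m_im_j$ depends only on $i+j$ and on the parity of $i$. If $i$ and $j$ have the same parity, then $m_im_j$ is equal to $m_km_k$ or to $m_km_{k+2}$ for some $k$, and vanishes. It follows that
\begin{equation}\label{deriv}
m_{i+1}m_j + m_im_{j+1} = 0
\end{equation}
for all $i,j$. Indeed, if $i$ and $j$ have different parities, both summands vanish, and otherwise $m_{i+1}m_j = m_{j+1}m_i = -m_im_{j+1}$.

The space $M = \langle m_0, m_1, \dots \rangle + W$ satisfies $M^2 \subseteq W$, so it is a Lie subalgebra. It is invariant under right multiplication by $x$. As $M^2x = 0$, equality (\ref{deriv}) says that this multiplication is a derivation of $M$. Hence $Kx + M$ is a Lie algebra, and it contains $x$ and $m$.

Finally, $L^2 \subseteq DU + Z + W$. If $D^2 = 0$, then $\beta(DU,DU) = 0$ by (\ref{selfadj}), and $L^2L^2 \subseteq W$.
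\end{proof}

\begin{lemma}\label{jac}
Under the conditions \emph{(i)--(iii)}, every Jacobian in $L$ is, modulo $W$, a linear combination of the elements
$$
J(u,u',h) = T\beta(u,u') - 2\beta(Du,u'), \qquad u,u'\in U .
$$
\end{lemma}

\begin{proof}
The formula follows from (\ref{table}) and (\ref{selfadj}). The Jacobian of three elements of $U \oplus Z \oplus W$ lies in $W$, and a Jacobian with an argument in $W$ vanishes. It remains to note that $J(z,u,h) = 0$ and $J(z,z',h) \in W$ for $u\in U$ and $z,z'\in Z$.
\end{proof}

\section{A finite-dimensional algebra without a finite basis}\label{fd}

Let $E$ be the $10$-dimensional algebra with basis
$$
\{h,\ u_1, v_1, u_2, v_2,\ z_1, \bar z_1, z_2, \bar z_2,\ w\}
$$
and multiplication table
$$
u_iv_i = z_i, \qquad z_ih = \bar z_i, \qquad \bar z_ih = z_i \qquad (i=1,2), \qquad\quad z_1z_2 = w .
$$
Put $U_i = \langle u_i, v_i \rangle$ and $Z_i = \langle z_i, \bar z_i \rangle$. Then $E$ has the form (\ref{table}) with $U = U_1 \oplus U_2$, $Z = Z_1 \oplus Z_2$ and $W = Kw$. Here $D = 0$, $T^2 = 1$, and $T\beta(U,U) = \langle \bar z_1, \bar z_2 \rangle$ lies in the radical of $\kappa$. By Proposition \ref{bl}, $E$ is a center-by-metabelian binary Lie algebra.

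Our example is its $8$-dimensional subalgebra
$$
A = Kh \oplus U_1 \oplus Z_1 \oplus Z_2 \oplus W .
$$
By Lemma \ref{jac}, all Jacobians in $A$ lie in $Z_1 + W$, which is an abelian ideal. In other words, $A$ is \textit{abelian-by-Lie}: it has an abelian ideal with Lie quotient. Every abelian-by-Lie algebra satisfies the identities
\begin{equation}\label{G}
G_N = \big(J(x_1,x_2,y_1)\,y_2 \cdots y_{N-2}\big)\,\big(J(x_3,x_4,y_{N-1})\,y_N\big) = 0, \qquad N \ge 4 .
\end{equation}

\begin{theorem}\label{main}
Let $\mathfrak V$ be a variety which contains $A$ and consists of abelian-by-Lie algebras. Then $\mathfrak V$ has no finite basis of identities. If $K$ has positive characteristic, then $\mathfrak V$ has no basis of identities in finitely many variables. In particular, these conclusions hold for the identities of $A$.
\end{theorem}

We first determine how an identity of $A$ can fail in $E$. For a positive integer $N$, put
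$$
F = K[t_1, \dots, t_N]/(t_1^2 - ct_1, \dots, t_N^2 - ct_N) ,
$$
where $c = 0$ if $K$ is infinite, and $c = 1$ if $K$ is finite. The algebra $A \otimes F$ satisfies all identities of $A$. Indeed, over an infinite field identities are preserved under extension of scalars, and for $c=1$ the algebra $A \otimes F$ is a direct power of $A$.

\begin{lemma}\label{fail}
Let $g(x_1, \dots, x_k)$ be an identity of $A$. Substitute in it the elements
$$
x_j = h_j + a_j + b_j + r_j
$$
of $E \otimes F$, where $h_j \in h \otimes F$, $a_j \in U_1 \otimes F$, $b_j \in U_2 \otimes F$ and $r_j \in (Z + W) \otimes F$. The result is a $K$-linear combination of monomials in the elements $h_j$, $a_j$, $b_j$ alone. Each of these monomials has degree at most $\deg g$ and lies in $W \otimes F$.
\end{lemma}

\begin{proof}
Expand $g(x_1, \dots, x_k)$ into monomials in the $h_j$, $a_j$, $b_j$, $r_j$. The terms containing no $b_j$ add up to a value of $g$ on $A \otimes F$, so their sum is zero. For the same reason, the sum of the terms containing neither an $a_j$ nor a $b_j$ is zero. Interchanging the indices $1$ and $2$ and changing the sign of $w$ is an automorphism of $E$, so the sum of the terms containing no $a_j$ is zero as well. Therefore $g(x_1, \dots, x_k)$ is equal to the sum of the terms which contain at least one of the $a_j$ and at least one of the $b_j$.

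The algebra $E$ has a $\mathbb Z^2$-grading whose nonzero components are
\begin{gather*}
E_{0,0} = Kh, \qquad E_{1,0} = U_1, \qquad E_{0,1} = U_2, \\
E_{2,0} = Z_1, \qquad E_{0,2} = Z_2, \qquad E_{2,2} = W .
\end{gather*}
A product having a factor from $U_1$ and a factor from $U_2$ has both coordinates of its degree positive, so it lies in $W$. If it also has a factor from $Z_1$, $Z_2$ or $W$, then one of the coordinates is at least $3$, and the product vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N \ge 4$ be even. The square-free monomials in $t_1, \dots, t_N$ form a basis of $F$. Let $F_0$ be the span of all of them except $t_1 \cdots t_N$. Any product of fewer than $N$ linear forms in $t_1, \dots, t_N$ lies in $F_0$.

The space
$$
P = \big(h \otimes \langle t_1, \dots, t_N \rangle\big) \oplus \big(U \otimes 1\big) \oplus \big((Z + W) \otimes F\big)
$$
is a subalgebra of $E \otimes F$, and $w \otimes F_0$ is a central ideal in it. Put
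$$
B_N = P / (w \otimes F_0) .
$$

The identity $G_N$ does not hold in $B_N$. To see this, substitute in (\ref{G}) the elements $u_1, v_1, u_2, v_2$ (tensored with $1$) for $x_1, x_2, x_3, x_4$, and $h \otimes t_i$ for $y_i$. We have $J(u_i,v_i,h) = Tz_i$ and $T^2 = 1$. As $N$ is even, the result is
$$
(z_1 \otimes t_1 \cdots t_{N-2})(z_2 \otimes t_{N-1}t_N) = w \otimes t_1 \cdots t_N ,
$$
which is nonzero in $B_N$. Hence $B_N \notin \mathfrak V$.

Now let $g(x_1, \dots, x_k)$ be an identity of $\mathfrak V$, and therefore of $A$. Substitute in it elements of $P$. In the notation of Lemma \ref{fail}, we have $a_j, b_j \in U \otimes 1$ and $h_j = h \otimes \ell_j$, where the $\ell_j$ are linear forms. By that lemma,
\begin{equation}\label{value}
g(x_1, \dots, x_k) = w \otimes \varphi(\ell_1, \dots, \ell_k)
\end{equation}
for some polynomial $\varphi$ over $K$ of degree at most $\deg g$. If $\deg g < N$, this element lies in $w \otimes F_0$. Thus $B_N$ satisfies all identities of $\mathfrak V$ of degree less than $N$. Since $N$ can be arbitrarily large, $\mathfrak V$ has no finite basis.

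Suppose that $K$ has characteristic $p > 0$, and let $\ell \in F$ be a linear form. If $K$ is infinite, then $\ell^p = 0$, and we put $q = p$. If $K$ is finite, then $\ell^q = \ell$, where $q = |K|$. In both cases, the polynomial $\varphi$ in (\ref{value}) can be replaced by one of degree at most $k(q-1)$. So for $N > k(q-1)$ the algebra $B_N$ satisfies all identities of $\mathfrak V$ in $k$ variables, and these identities do not form a basis.
\end{proof}

Outside characteristic $2$, one dimension can be saved.

\begin{corollary}\label{dim7}
If the characteristic of $K$ is different from $2$, then the $7$-dimensional algebra \emph{(\ref{seven})} is binary Lie and has the same identities as $A$. In particular, it has no finite basis of identities.
\end{corollary}

\begin{proof}
Consider the two subalgebras
$$
A_\pm = Kh \oplus U_1 \oplus Z_1 \oplus K(z_2 \pm \bar z_2) \oplus W
$$
of $A$. The algebra $A_+$ has the table (\ref{seven}) with $s = z_2 + \bar z_2$. The automorphism of $A$ which changes the signs of $h$, $\bar z_1$, $\bar z_2$ and fixes the other basis elements maps $A_+$ onto $A_-$.

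Let $g$ be an identity of $A_+$. Write a tuple $x$ of elements of $A$ as $x^0 + x^+ + x^-$, where the entries of $x^\pm$ lie in $K(z_2 \pm \bar z_2)$, and those of $x^0$ lie in $Kh + U_1 + Z_1 + W$. By the grading used in Lemma \ref{fail}, a product with two factors from $Z_2$ vanishes. Hence
$$
g(x) = g(x^0 + x^+) + g(x^0 + x^-) - g(x^0) = 0 ,
$$
and $g$ is an identity of $A$.
\end{proof}

\begin{corollary}\label{ring}
For every prime $p$, there is a finite binary Lie ring of characteristic $p$ whose identities have no basis in finitely many variables. It can be taken of order $p^7$ for odd $p$, and of order $2^8$ for $p=2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} and Corollary \ref{dim7} to $K = \mathbb F_p$. A basis of ring identities, reduced modulo $p$, would be a basis of identities over $\mathbb F_p$.
\end{proof}

Theorem \ref{main} also shows that the variety of \emph{all} abelian-by-Lie binary Lie algebras is not finitely based. The same is true of the direct sum of $A$ and an arbitrary Lie algebra.

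\begin{remark}
In a Lie algebra, multiplication by $y$ is a derivation. So inserting a factor $y$ in the middle of a monomial amounts to a sum of substitutions $x \mapsto xy$. The same would be true, up to scalar coefficients, for a multiplication operator satisfying the Leibniz rule up to a constant factor. In $E$ there is no such relation. The element $h$ annihilates the arguments $u_i$, $v_i$ and the result $w$ of the product $(u_1v_1)(u_2v_2)$, while it acts invertibly on the spaces $Z_i$ containing the two intermediate values. This is why long identities of the form (\ref{G}) cannot be produced from short ones.
\end{remark}

\section{Independent identities in three variables}\label{three}

Identities in two variables cannot distinguish binary Lie algebras from Lie algebras. We show that the finite basis property fails as soon as a third variable is allowed. For $n \ge 0$, put
$$
f_n(x,y,z) = \big(J(x,y,z)\,z^{2n+1}\big)\,\big(J(xz,y,z)\,z\big) .
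$$

\begin{theorem}\label{indep}
For every $n \ge 0$ there is a center-by-metabelian binary Lie algebra $C_n$ which satisfies the identities $f_m = 0$ for all $m \ne n$, but does not satisfy $f_n = 0$.
\end{theorem}

\begin{proof}
We specify the data in (\ref{table}). Let $U$ have basis $\{u, v, Du, Dv\}$, with $D^2 = 0$. Let $Z$ be the free $K[t]$-module with basis $\{e_1, e_2\}$, let $T$ be multiplication by $t$, and let $W = Kw$. Define the alternating maps $\beta$ and $\kappa$ by
\begin{equation}\label{beta}
\beta(u,v) = te_1 - e_2, \qquad \beta(Du,v) = \beta(u,Dv) = te_2 ,
\end{equation}
and
$$
\kappa(t^ae_1, t^be_2) = w \quad \text{if $a$ and $b$ are odd and $a + b = 2n+6$} .
$$
Their values on the remaining unordered pairs of basis elements are zero.

Let us check the conditions of Proposition \ref{bl}. Since $\beta(DU,DU) = 0$, it suffices to verify (i) for the elements $\lambda u + \mu v$, and for them
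$$
\beta(\lambda u + \mu v, \lambda Du + \mu Dv) = \lambda\mu\big(\beta(u,Dv) - \beta(Du,v)\big) = 0 .
$$
For $z = \varphi e_1 + \psi e_2$ with $\varphi, \psi \in K[t]$, we have
$$
\kappa(z, t^2z) = \kappa(\varphi e_1, t^2\psi e_2) - \kappa(t^2\varphi e_1, \psi e_2) = 0 ,
$$
which is (ii). By (i), the bilinear expression in (iii) is alternating. Its value is $t^2e_1$ on the pair $(u,v)$, and $t^2e_2$ on the pairs $(Du,v)$ and $(u,Dv)$. On the pairs $(u,Du)$, $(v,Dv)$ and $(Du,Dv)$ it vanishes. Since $t^2e_1$ and $t^2e_2$ lie in the radical of $\kappa$, condition (iii) holds. We obtain a center-by-metabelian binary Lie algebra $C_n$.

We have
$$
J(u,v,h) = t^2e_1 - 3te_2, \qquad J(Du,v,h) = J(u,Dv,h) = t^2e_2 ,
$$
and the other three pairs of basis elements of $U$ give zero. By Lemma \ref{jac}, all Jacobians in $C_n$ lie in $\langle t^2e_1, t^2e_2, te_2 \rangle + W$. Right multiplication by any element of $C_n$ acts on $(Z + W)/W$ as a scalar multiple of $t$. Therefore, under any substitution, the two factors of $f_m$ lie in
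$$
\langle t^{2m+3}e_1,\ t^{2m+3}e_2,\ t^{2m+2}e_2 \rangle + W
\qquad\text{and}\qquad
\langle t^3e_1,\ t^3e_2,\ t^2e_2 \rangle + W ,
$$
respectively. Only odd powers of $t$ contribute to the product, and their exponents add up to $2m+6$. Hence $f_m = 0$ holds in $C_n$ for $m \ne n$. On the other hand,
$$
f_n(u,v,h) = \kappa(t^{2n+3}e_1 - 3t^{2n+2}e_2,\ t^3e_2) = w ,
$$
which is nonzero.
\end{proof}

\begin{corollary}\label{cont}
Over any field, there are continuum many varieties of center-by-metabelian binary Lie algebras defined, within this class, by identities in three variables. The free center-by-metabelian binary Lie algebra of rank $3$ does not satisfy the ascending chain condition on T-ideals, and hence neither does the free binary Lie algebra of rank $3$.
\end{corollary}

\begin{proof}
By Theorem \ref{indep}, different subsets of $\{f_0, f_1, f_2, \dots\}$ define different varieties, and the T-ideals generated by $\{f_0, \dots, f_n\}$ strictly increase with $n$.
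\end{proof}

In characteristic zero, the rank in the assertion about center-by-metabelian algebras is the least possible. Indeed, the free center-by-metabelian binary Lie algebra of rank $2$ is a nilpotent-by-abelian Lie algebra, and Theorem K applies to it.

The algebras $C_n$ all come from a single finite-dimensional algebra.

\begin{proposition}\label{ten}
If $K$ is infinite, then there is a $10$-dimensional binary Lie algebra which generates a variety having at least continuum many subvarieties.
\end{proposition}

\begin{proof}
Define an algebra $C$ as in the proof of Theorem \ref{indep}, with two changes. Replace $K[t]$ by $K[t]/(t^2 - 1)$, and let the only nonzero value of $\kappa$ on unordered pairs of basis elements be $\kappa(te_1, te_2) = w$. Conditions (i) and (iii) are verified as before, and (ii) holds because $T^2 = 1$. So $C$ is a binary Lie algebra of dimension $10$.

As $K$ is infinite, $C \otimes K[\sigma, \sigma^{-1}]$ lies in the variety generated by $C$. In this algebra, the elements
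$$
\sigma h, \quad u, \quad v, \quad \sigma Du, \quad \sigma Dv, \quad
(\sigma t)^a \sigma^{-1}e_1, \quad (\sigma t)^a e_2, \quad \sigma^a w \qquad (a \ge 0)
$$
are linearly independent and span a subalgebra. The relations (\ref{beta}) hold in it with $D$, $t$, $e_1$ replaced by $\sigma D$, $\sigma t$, $\sigma^{-1}e_1$. The product of $(\sigma t)^a \sigma^{-1}e_1$ and $(\sigma t)^b e_2$ is equal to $\sigma^{a+b-1}w$ if $a$ and $b$ are odd, and to zero otherwise. Hence the quotient of this subalgebra by the central ideal spanned by all $\sigma^a w$ with $a \ne 2n+5$ is isomorphic to $C_n$. Thus all the $C_n$ lie in the variety generated by $C$, and it remains to apply Theorem \ref{indep}.
\end{proof}

\section{Further questions}

\subsection{}

The algebra (\ref{seven}) does not satisfy the Malcev identity $J(x,y,xz) = J(x,y,z)x$: we have $J(h,u,hv) = 0$, while $J(h,u,v)h = z$. This is essential. In a Malcev algebra, $(uv)h^2$ can be expressed through products in which $h$ is applied to $u$ or to $v$. So if $h$ annihilates $u$ and $v$, it acts nilpotently on $uv$, and our construction is not available. The Specht problem in characteristic zero remains open for Lie algebras \cite[Problem 8.9]{survey}, and we have no counterexample among Malcev algebras either.

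\subsection{}

What is the least dimension of a binary Lie algebra of characteristic zero without a finite basis of identities? By Corollary \ref{dim7}, it is at most $7$.

\subsection{}

By Zorn's lemma, the variety generated by $A$ contains a \textit{limit variety}, i.e., a variety which is not finitely based, while all its proper subvarieties are. It would be interesting to describe such a variety explicitly in characteristic zero, and to decide whether it is unique among the varieties of center-by-metabelian binary Lie algebras.

\end{document}
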